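\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\title{The Number of Rational Points of Calabi--Yau Toric Hypersurfaces to All Orders from the Fundamental Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated fundamental period is known to count the points of a Calabi--Yau toric hypersurface modulo $p$. We show that truncations of this one series also give the higher $p$-adic orders, for any number of parameters, through differential operators that do not depend on the prime. For the full family of an integrally closed reflexive polytope we find the operators in closed form. The resulting count holds over every finite field and includes singular fibres. For an arbitrary family of smooth Calabi--Yau toric hypersurfaces through the large complex structure point, we prove that Frobenius preserves the horizontal cohomology for almost all $p$. For each $N$ and almost all $p$, we express its whole characteristic polynomial modulo $p^N$ by such truncations, with no ordinarity assumption. As an application we find the contribution of the D-brane modulus to the point count of the F-theory fourfold dual to the mirror quintic.
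\end{abstract}

\tableofcontents

\section{Introduction}

Periods of a Calabi--Yau manifold govern the couplings of a string compactification, and they also carry arithmetic information. The simplest is the fundamental period $\varpi=\sum_k c_kt^k$, the power series solution of the Picard--Fuchs system at large complex structure.

Igusa observed that a truncated period counts the points of an elliptic curve modulo $p$. Candelas, de la Ossa and Rodriguez-Villegas \cite{CORV} extended this to Calabi--Yau toric hypersurfaces. For the quintic they obtained all $p$-adic orders from the logarithmic periods and semiperiods, and Kadir \cite{Ka} studied a two-parameter octic. Jing, Li and Yang \cite{JLY} treated two-parameter hypersurfaces modulo $p$ and applied the result to type II/F-theory duality. They asked how periods combine at higher orders when there are several moduli, and how the open string moduli then enter.

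General results on truncations of $\varpi$ reach the Hasse--Witt invariant and, on ordinary fibres, one eigenvalue of Frobenius, the unit root \cite{Dw,AS,HLYY,BV}. The other eigenvalues have been obtained from further input. One can use a second differential equation \cite{SvS}, higher Hasse--Witt matrices assumed invertible \cite[III]{BV}, or the defining polynomial itself \cite{Ha}. The deformation method \cite{COS,COK,JKK} uses the full period matrix, a limiting Frobenius matrix and $p$-adic analytic continuation. It is applied to the horizontal cohomology, which is spanned by the derivatives of the holomorphic form. That Frobenius preserves this space is an assumption in \cite{JKK}; see also \cite{Yu}, and \cite{DK} for invertible pencils.

We show that $\varpi$ alone is enough. Cut it into blocks $\varpi^{[m]}$, where the $m$-th block has the terms with $qm_i\le k_i<q(m_i+1)$ and $q$ is a power of $p$. For every $N$ there are finitely many differential operators $\mathcal D_m$ over $\Q(t)$, \emph{independent of $p$ and $q$}, such that for almost all $p$
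\[
\Tr(\Frob_q\mid\text{horizontal cohomology of }X_\tau)\equiv\sum_m(\mathcal D_m\varpi^{[m]})(\tau)\pmod{p^N}.
\]
Theorem \ref{general} proves this for any number of parameters. It also gives the whole characteristic polynomial and proves the stability just mentioned for smooth toric hypersurfaces. Theorem \ref{explicit} gives a closed formula, with no exceptional primes, for the full family of an integrally closed reflexive polytope.

Several tools are borrowed. The expression of Gauss and Jacobi sums as limits of ratios of multinomial coefficients is in \cite{Yo,CORV}. Our expansion of the Cartier operator is that of Beukers and Vlasenko \cite{BV}. Its action modulo $p^N$ on a module of rank independent of $p$ is used by Beukers \cite{Be}, following \cite{RY}. The bound on denominators is a crude form of one in \cite{AKR}. The new step is to recover Frobenius from the coefficients of $\varpi$ by an interpolation that does not involve $p$.

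Section 2 collects the $p$-adic tools. Section 3 begins with the quintic and then derives the two theorems. Section 4 treats the F-theory fourfold, and Section 5 sums up.

\section{Finite fields and $p$-adic interpolation}

\paragraph{Finite fields.}
Let $q=p^s$, let $\Z_q$ be the ring of Witt vectors of $\F_q$, and let $v$ be the valuation with $v(p)=1$. An element of $\overline\F_p$ and its Teichm\"uller lift are denoted by the same letter. Thus $\tau^q=\tau$ holds exactly for $\tau\in\F_q$. We write $\N=\{0,1,\dots\}$ and $\sigma=1-1/p$. ``Almost all'' means all but finitely many.

\paragraph{Gauss sums.}
Morita's function $\Gamma_p:\Z_p\to\Z_p^\times$ is continuous, has $\Gamma_p(1)=-1$, and satisfies
\begin{equation}\label{gamma}
\Gamma_p(-k)=(-p)^{\lfloor k/p\rfloor}\lfloor k/p\rfloor!\,/\,k!\qquad(k\in\N).
\end{equation}
Fix $\pi$ with $\pi^{p-1}=-p$, and let $\Theta$ be the associated Dwork additive character of $\F_q$. Put $g(k)=-\sum_{a\in\F_q^\times}a^{-k}\Theta(a)$. Then $g(k)=1$ if $q-1$ divides $k$. Otherwise $g(k)g(-k)=(-1)^kq$, where $-1$ stands for its Teichm\"uller lift. Let $s_p(k)$ be the sum of the base $p$ digits of $k$, and let braces denote the fractional part. The Gross--Koblitz formula \cite{GK} states that
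\begin{equation}\label{GK}
g(k)=\pi^{s_p(k)}\prod_{i=0}^{s-1}\Gamma_p\Big(\Big\{\frac{p^ik}{q-1}\Big\}\Big)\qquad(0\le k\le q-2).
\end{equation}

\paragraph{Interpolation.}
For $y=(y^1,\dots,y^h)$ put $\|y\|=\sum_ay^a$. For $k\in\N^h$ let $\nabla^k$ be the iterated forward difference. Let $\mathcal A$ be the set of continuous $\varphi:\Z_p^h\to\Z_p$ with $v(\nabla^k\varphi(\eps))\ge\sigma\|k\|$ for all $k$ and $\eps$.

By the Leibniz rule, $\mathcal A$ is a ring and contains the inverse of each unit-valued member. It contains $p$ times any affine form with integer coefficients. A one-variable member composed with such a form is again a member, since a difference with integer step is a signed sum of translates of $\nabla$.

\begin{lemma}\label{smooth}
For $a\in\N$, the function $\eps\mapsto\Gamma_p(-a-p\eps)$ lies in $\mathcal A$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, its inverse $\varphi$ satisfies $\varphi(\eps+1)=\rho(p\eps)\varphi(\eps)$, where
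\[
\rho(y)=-\prod_{a<j\le a+p,\ p\nmid j}(y+j)\equiv1-y^{p-1}\pmod p .
\]
Hence $\nabla^j\varphi=\rho_j(p\eps)\varphi$, with $\rho_0=1$ and
\[
\rho_{j+1}(y)=\big(\rho_j(y+p)-\rho_j(y)\big)+\rho_j(y+p)\big(\rho(y)-1\big).
\]
Give $\Z[y]$ the Gauss valuation with $v(y)=1/p$. Both summands have valuation at least $v(\rho_j)+\sigma$. So $v(\rho_j)\ge\sigma j$, and $\varphi\in\mathcal A$.
\end{proof}

The Lagrange basis of polynomials of degree $<N$ on $\Sigma_N=\{m\in\N^h:\|m\|<N\}$ is
\begin{equation}\label{lagrange}
P_m(y)=\binom{N-1-\|y\|}{N-1-\|m\|}\prod_{a=1}^h\binom{y^a}{m^a}.
\end{equation}
Put $N'=\lceil\sigma^2N\rceil$, so that $N'=N$ when $p\ge2N$. The next lemma is a $p$-adic version of the familiar fixed point formula for the trace of a weighted composition operator.

\begin{lemma}\label{trace}
For $\varphi\in\mathcal A$ and $l\in\Z^h$,
\[
\sum_{m\in\Sigma_N}P_m(l+qm)\,\varphi(m)\equiv(1-q)^{-h}\,\varphi\Big(\frac l{1-q}\Big)\pmod{p^{N'}}.
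\]
\end{lemma}

\begin{proof}
Send a polynomial $P$ of degree $<N$ to the interpolant of $\varphi(\eps)P(l+q\eps)$ on $\Sigma_N$. The left side is the trace of this map. In the basis $\binom\eps k$ the same trace is $\sum_{\|k\|<N}a_{k,k}$, where
\[
a_{k,k'}=\nabla^k\Big[\varphi(\eps)\binom{l+q\eps}{k'}\Big](0).
\]
In one variable, $\nabla^j\binom{l+q\eps}{k'}$ is the coefficient of $T^{k'}$ in $(1+T)^{l+q\eps}((1+T)^q-1)^j$. Since $(1+T)^q-1\equiv T^q\pmod p$, its valuation is at least $\max(0,j-k'/q)\ge\sigma(j-k'/q)$. The Leibniz rule gives
\[
v(a_{k,k'})\ge\sigma\big(\|k\|-\|k'\|/q\big).
\]
So $\tr(\varphi)=\sum_{k\in\N^h}a_{k,k}$ converges, uniformly in $\varphi\in\mathcal A$, and agrees with the left side modulo $p^{N'}$.

We have $\tr(1)=\sum q^{\|k\|}=(1-q)^{-h}$. Let $1_a$ be the $a$-th unit vector. Multiplying $\varphi$ by $\eps^a-(l^a+q\eps^a)$ replaces $a_{k,k}$ by
\[
k^a\,a_{k-1_a,k}-(k^a+1)\,a_{k,k+1_a},
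\]
and the sum of these terms telescopes to $0$. These $h$ linear forms generate the ideal of the point $l/(1-q)$. Hence $\tr(\varphi)=(1-q)^{-h}\varphi(l/(1-q))$ for polynomials. The partial Mahler sums of any $\varphi\in\mathcal A$ lie in $\mathcal A$ and converge uniformly to $\varphi$, so the identity holds on $\mathcal A$.
\end{proof}

\section{The number of rational points for Calabi--Yau hypersurfaces}

\subsection{The number of rational points for the mirror quintic}

We first display the simplest case of Theorem \ref{explicit} below. For $z\in\F_q^\times$ let $\nu_k(z)$ be the number of solutions in $\F_q$ of $X_1+\dots+X_k=1$, $X_1\cdots X_k=z$. The mirror quintic is the case $k=5$. With $c_j=(kj)!/j!^k$, the result is
\begin{align}
\nu_k(z)&=\frac{(q-1)^{k-1}+(-1)^k}{q}+(-1)^k\,\Pi_k(z),\label{dwork}\\
\Pi_k(z)&\equiv\sum_{m=0}^{N-1}\frac1{c_mz^m}\binom{\theta}{m}\binom{N-1-\theta}{N-1-m}\sum_{j=qm}^{qm+q-2}c_jz^j\pmod{p^{N'}},\label{dwork2}
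\end{align}
where $\theta=z\,d/dz$. For $N=1$ this is the classical congruence. For $N=2$ and $p\ge5$ it reads
\begin{equation}\label{second}
\Pi_k(z)\equiv\sum_{l=0}^{q-2}\Big((1-l)\,c_l+(l+q)\frac{c_{l+q}}{k!}\Big)z^l\pmod{p^2}.
\end{equation}
The case $k=3$, $q=5$ is small enough to follow by hand. The sum is $6+11z+5z^2$ modulo $25$. At the Teichm\"uller lifts $1,7,18,24$ of $z=1,2,3,4$ it gives the counts $6,0,4,3$. The fibre $z=3$ is singular.

\subsection{The number of rational points for the full toric family}

Let $\Delta\subset\mathbb R^n$ be reflexive and integrally closed. The second condition means that each lattice point of $k\Delta$ is a sum of $k$ lattice points of $\Delta$; it holds if $\Delta$ has a unimodular triangulation. Let $u_1,\dots,u_r$ be the nonzero lattice points of $\Delta$, and put
\[
f=1-\sum_it_ix^{u_i},\qquad L=\Big\{l\in\Z^r:\sum_il_iu_i=0\Big\},\qquad|l|=\sum_il_i .
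\]
The fundamental period is $\varpi=\sum_{l\in L}c_lt^l$, with $c_l=|l|!/\prod l_i!$ on $L\cap\N^r$ and $c_l=0$ elsewhere. For $\tau\in(\F_q^\times)^r$ let $\nu(\tau)$ be the number of zeros of $f(\tau,x)$ in $(\F_q^\times)^n$.

Since $0$ is interior to $\Delta$, the lattice $L$ contains a primitive vector with positive entries. Complete it to a basis and add multiples of it to the other vectors. This gives a basis of $L$ inside $\N^r$. We use it to identify $L$ with $\Z^h$, $h=r-n$, and write $l^a$ for the new coordinates. The operators $\theta=(\theta_1,\dots,\theta_h)$ act by $\theta_at^l=l^at^l$.

\paragraph{The truncation region.}
For $u\in\Z^n$, the least real $k\ge0$ with $u\in k\Delta$ is an integer, by reflexivity. Choose $\mu(u)\in\N^r$ with $\sum\mu_i(u)u_i=u$ and $|\mu(u)|=k$. Define
\[
\mathcal F=\Big\{y-\mu(u):\ y\in[0,1)^r,\ u=\sum_iy_iu_i\in\Z^n\Big\},\qquad L_q=L\cap(q-1)\mathcal F .
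\]
Taking fractional parts shows that $\mathcal F$ is a fundamental domain for $L$ in $L\otimes\mathbb R$. So $L_q$ represents $L/(q-1)L$. Since $u\in|y|\Delta$, we have $|y|\ge|\mu(u)|$. Therefore
\begin{equation}\label{region}
l_i\le q-2\quad\text{and}\quad|l|\ge0\qquad(l\in L_q).
\end{equation}
Put $\kappa_l=1$ if $|l|>0$ and $\kappa_l=1/q$ if $|l|=0$. The truncations we need are
\[
\varpi^{(m)}(t)=\sum_{l\in L_q}\kappa_l\,c_{l+qm}\,t^{l+qm}.
\]

\paragraph{The character sum.}
We have $q\nu=(q-1)^n+\sum\Theta(yf(\tau,x))$, summed over $(y,x)\in(\F_q^\times)^{n+1}$. Insert $\Theta(a)=(1-q)^{-1}\sum_{k=0}^{q-2}g(k)a^k$ for each $a=-y\tau_ix^{u_i}$. The $u_i$ generate $\Z^n$, so the sum over $x$ selects the classes of $L/(q-1)L$. The sum over $y$ gives $-g(-|l|)$. Using the formula for $g(k)g(-k)$, we obtain
\begin{equation}\label{charsum}
\nu(\tau)=\frac{(q-1)^n}q+\frac{(-1)^{n+1}}{(1-q)^h}\sum_{l\in L_q}J_l\,\tau^l,\qquad
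J_l=\begin{cases}\prod_ig(l_i)/g(|l|),&|l|\not\equiv0\bmod(q-1),\\ \prod_ig(l_i)/q,&|l|\equiv0\bmod(q-1).\end{cases}
\end{equation}

\begin{lemma}\label{ratio}
For $l\in L_q$, the function $m\mapsto c_{l+qm}/c_m$ on $\N^h$ extends to some $\varphi_l\in\mathcal A$, and $J_l=\kappa_l\,\varphi_l(l/(1-q))$.
\end{lemma}

\begin{proof}
Put $E(k)=\pi^k/k!$ for $k\ge0$ and $E(k)=0$ for $k<0$. Put $G_k(m)=E(k+qm)/E(m)$. Then
\[
c_{l+qm}/c_m=G_{|l|}(|m|)^{-1}\prod_iG_{l_i}(m_i).
\]
For $0\le k<q$, applying \eqref{gamma} $s$ times gives
\begin{equation}\label{Gk}
G_k(\eps)=\pi^{s_p(k)}\prod_{i=0}^{s-1}\Gamma_p\big(-\lfloor k/p^i\rfloor-p^{s-i}\eps\big).
\end{equation}
For such $k$ and for $j\ge0$ we also have
\[
G_{k-qj}(\eps)=\frac{\eps(\eps-1)\cdots(\eps-j+1)}{\pi^j}\,G_k(\eps-j),\qquad
\frac1{G_{k+qj}(\eps)}=\frac{(\eps+1)\cdots(\eps+j)}{\pi^j\,G_k(\eps+j)}.
\]
By \eqref{region}, these formulas extend all our factors continuously to $\Z_p$.

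Let $k_i$ and $k_0$ be the residues of $l_i$ and $|l|$ in $[0,q)$, and write $\sum_{i\ge1}k_i=k_0+qj$. By Lemma \ref{smooth}, $\varphi_l$ is the product of a member of $\mathcal A$, of $j$ integral affine forms, and of $\pi$ raised to the power $\sum_{i\ge1}s_p(k_i)-s_p(k_0)-j$. Add $k_1,\dots,k_r$ in base $p$. This exponent is $p-1$ times the sum of the carries out of the first $s$ places, and the last of these carries is $j$. So each affine form can be given a factor $p$, and $\varphi_l\in\mathcal A$.

Now put $\gamma_k=G_k(k/(1-q))$. For $0\le k\le q-2$, the arguments in \eqref{Gk} become $\{p^{s-i}k/(q-1)\}$, so $\gamma_k=g(k)$ by \eqref{GK}. For $k=q-1$ they all equal $1$, so $\gamma_{q-1}=q$. The definition of $G_k$ gives
\[
(k+1+q\eps)\,G_{k-q+1}(\eps+1)=(\eps+1)\,G_k(\eps).
\]
At $\eps=k/(1-q)$ the two linear factors are equal, and they are nonzero unless $k=q-1$. Hence $\gamma_k=g(k)$ for all $k\le q-2$. The same relation for $1/G_k$ shows that $1/\gamma_k$ has period $q-1$ on $k\ge1$. Substituting these values proves the lemma.
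\end{proof}

Apply Lemma \ref{trace} to each $\varphi_l$ in \eqref{charsum}, and use $\tau^{l+qm}=\tau^{l+m}$. This proves the following formula.

\begin{theorem}\label{explicit}
For every prime power $q$, every $\tau\in(\F_q^\times)^r$ and every $N\ge1$,
\[
\nu(\tau)\equiv\frac{(q-1)^n}q+(-1)^{n+1}\sum_{m\in\Sigma_N}\frac{\big(P_m(\theta)\,\varpi^{(m)}\big)(\tau)}{c_m\,\tau^m}\pmod{q^{-1}p^{N'}\Z_q}.
\]
\end{theorem}

Since $0\le\nu<q^n$, a finite $N$ determines $\nu$ exactly. Suppose that $l=0$ is the only element of $L_q$ with $|l|=0$. Since $\varphi_0(0)=1$, we may then take $\kappa_0=1$ and add $(-1)^{n+1}(1-q)^{1-h}/q$ to the right side. The error then lies in $p^{N'}\Z_q$. For the simplex with vertices $1_1,\dots,1_n,-\sum_i1_i$ we have $\mathcal F=[0,1)\cdot(1,\dots,1)$, and we obtain \eqref{dwork} and \eqref{dwork2}.

The same calculation shows how the logarithmic solutions for different charge vectors combine, as asked in \cite{JLY}. Let $q=p$ be odd. The Frobenius method uses the rational functions
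\[
A_l(\eps)=\frac{\Gamma(1+|l|+|\eps|)}{\Gamma(1+|\eps|)}\prod_i\frac{\Gamma(1+\eps_i)}{\Gamma(1+l_i+\eps_i)}.
\]
Define truncated periods and semiperiods $f_k$ by the Taylor expansion
\[
\frac{\prod_i\Gamma_p(-\eps_i)}{\Gamma_p(-|\eps|)}\sum_{l\in L_p}\kappa_lA_l(\eps)\,t^l=\sum_{k\in\N^h}f_k(t)\frac{\eps^k}{k!}.
\]
By \eqref{region}, $A_l\in\Z_p[[\eps]]$. Also $\Gamma_p^{\pm1}$ is given by a convergent power series on $p\Z_p$. So the expansion converges on $p\Z_p^h$, and at the argument $p\eps$ the coefficient of $t^l$ is $\kappa_l\varphi_l(\eps)$. Lemma \ref{ratio} and \eqref{charsum} now give the multiparameter form of the quintic formula of \cite{CORV}.

\begin{corollary}
For odd $q=p$,
\[
\nu(\tau)=\frac{(p-1)^n}p+\frac{(-1)^{n+1}}{(1-p)^h}\sum_{k\in\N^h}\frac1{k!}\Big(\frac p{1-p}\Big)^{\|k\|}(\theta^kf_k)(\tau).
\]
\end{corollary}

\subsection{The fundamental period for an arbitrary family}\label{setting}

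We now let the coefficients of $f$ be arbitrary polynomials in the parameters. The period need not be hypergeometric, and cohomology takes the place of Gauss sums.

Let $\PP$ be a smooth projective toric variety of dimension $n=w+1\ge2$. Let $\rho$ run over its primitive ray generators, with divisors $D_\rho$. Fix integers $a_\rho\ge1$ and put $\Delta=\{u:u\cdot\rho\ge-a_\rho\text{ for all }\rho\}$. Let
\[
f\in\Z[t_1,\dots,t_r][x_1^{\pm1},\dots,x_n^{\pm1}],\qquad f(0,x)=1,
\]
have its $x$-exponents in $\Delta$. It is a section of $\mathcal O(\sum a_\rho D_\rho)$, with zero scheme $X_t\subset\PP$. Let $R=\Z[t,1/\delta]$, where $\delta\ne0$ is a polynomial divisible by $t_1\cdots t_r$, and let $S=\operatorname{Spec}R$. We assume that
\begin{center}
\emph{$X\to S$ is smooth of relative dimension $w$, and its complex fibres have $h^{w,0}=1$.}
\end{center}
This covers the two-parameter hypersurfaces $\sum\alpha_{\mathbf m}x^{\mathbf m}-\phi Q-\psi U$ of \cite{JLY} with integer $\alpha_{\mathbf m}$ and smooth general member. If $Q$ is the interior monomial, divide by $-\phi Q$ and take $t=(1/\phi,\psi/\phi)$.

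For $\eta\in\Z[t][x^{\pm1},1/f]$, expand in $t$ and let $\langle\eta\rangle\in\Z[[t]]$ be the constant term in $x$. The fundamental period is $\varpi=\langle1/f\rangle=\sum c_kt^k$. From now on $\theta_i=t_i\partial/\partial t_i$.

Let $\beta$ bound the degree of $f$ in each $t_i$. Let $\mathcal B_k$ be the $\Z$-span of the functions $t^ax^u/f^k$ with $0\le a_i\le k\beta$ and $u$ interior to $k\Delta$. It has finite rank, and both $\mathcal B_k$ and $\theta_i\mathcal B_k$ lie in $\mathcal B_{k+1}$. For $\eta\in\mathcal B_k$, the form $\eta\,dx_1\cdots dx_n/(x_1\cdots x_n)$ is a section of $K_\PP(kX)$. It has a residue $\Res\eta$ in $H=H^w_{dR}(X/S)\otimes\Q$, and $\Res$ commutes with the $\theta_i$.

The class $\Omega=\Res(1/f)$ spans $H^{w,0}$ in each fibre. Since $H^0(K_\PP(X))$ injects into $H^{w,0}$, the only interior lattice point of $\Delta$ is $0$. The \emph{horizontal cohomology} $M\subset H$ is the $R_\Q$-span of all $\theta^\alpha\Omega$, where $R_\Q=R\otimes\Q$.

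\begin{lemma}\label{hodge}
We have $H=M\oplus M^\perp$ for the cup product. The connection $M$ is absolutely irreducible and does not occur in $M^\perp$. Let $e$ be the projector onto $M$. If $\eta\in\mathcal B_k\otimes\Q$ and $\langle\eta\rangle=0$, then $e\Res\eta=0$.
\end{lemma}

\begin{proof}
For small complex $t$, the torus $|x_1|=\dots=|x_n|=1$ avoids $X_t$. It is null-homologous in $\PP$. By the Gysin sequence, integration over it defines a flat functional $\gamma$ on $V=\Res H^n(\PP\setminus X_t)\subset H^w(X_t)$. We normalize it so that $\gamma(\Res\eta)=\langle\eta\rangle$.

Restrict to a general line through $t=0$. Let $\mathsf N$ be the logarithm of the unipotent part of the monodromy at $0$. The limit mixed Hodge structure on $H^n(\PP\setminus X_t)$ is the cohomology of $\PP$ with coefficients in the nearby cycles of $Rj_*\Q$, where $j$ is the inclusion of the complement of the hypersurface \cite{Sa}. Since $f(0,x)=1$, these nearby cycles restrict to the constant sheaf on the open torus. Restriction is therefore a morphism of mixed Hodge structures to $H^n(\mathbb G_m^n)=\Q(-n)$, and it is integration over the compact torus. The residue lowers weights by $2$ and is strict. So $\gamma$ vanishes on $W_{2w-1}V$, which equals $V\cap\ker\mathsf N^w$ \cite{Sc}.

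As $\gamma(\Omega)=\varpi\ne0$, we get $\mathsf N^w\ne0$ on $V$. The rank of $\mathsf N^w$ on $H$ is $\dim\operatorname{Gr}^W_{2w}\le h^{w,0}=1$. The complex local system of $H$ is semisimple \cite[4.2.6]{De}. Hence exactly one irreducible summand $M_0$ has $\mathsf N^w\ne0$, and $M_0\subset V$. Let $M'$ be the sum of the others. Then $\gamma$ vanishes on $V\cap M'$. Neither $M_0$ nor its dual occurs in $M'$, so $M'=M_0^\perp$.

The projector onto $M_0$ is a central idempotent in the algebra of flat endomorphisms. By the theorem of the fixed part, the circle group defining the Hodge decomposition acts on this algebra. Being connected, it fixes the central idempotents. So the line $H^{w,0}$ lies in $M_0$ or in $M'$, and $\gamma(\Omega)\ne0$ excludes $M'$. Thus $M\otimes\mathbb C=M_0$.

Finally, if $\langle\eta\rangle=0$, then $\gamma$ kills $e\Res\eta$ and all its derivatives. If $e\Res\eta$ were nonzero, these would span $M$. This contradicts $\gamma(\Omega)\ne0$.
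\end{proof}

The last argument also shows that the rank of $M$ is the dimension of the $\Q(t)$-span of the derivatives of $\varpi$.

Call an $R_\Q$-linear map $\lambda:H\to R_\Q$ \emph{horizontally supported} if $\lambda=\lambda e$. By Lemma \ref{hodge}, $\lambda\circ\Res$ on $\mathcal B_N\otimes\Q$ factors through $\langle\mathcal B_N\otimes\Q\rangle$. This is a finite-dimensional subspace of $\Q[[t]]$, so finitely many Taylor coefficients are coordinates on it. Hence there are $Q_m\in R_\Q$, almost all zero, with
\begin{equation}\label{key}
\lambda(\Res\eta)=\sum_{m\in\N^r}t^mQ_m(t)\cdot[t^m]\langle\eta\rangle\qquad(\eta\in\mathcal B_N).
\end{equation}
Here $[t^m]$ extracts a coefficient, and the unit $t^m\in R$ is split off for convenience. No prime has been chosen so far.

\begin{lemma}\label{denom}
Given $\lambda$, there is an integer $b\ge1$ with $b\,(j!)^{n+1}\lambda(\Res\eta)\in R$ for all $j\ge0$ and $\eta\in\mathcal B_{j+1}$.
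\end{lemma}

\begin{proof}
Let $K_j=\Omega^\bullet_{\PP_R/R}(\log X)(jX)$. Take local coordinates in which $X$ is $y_1=0$. Contraction with $y_1\partial/\partial y_1$ is a homotopy between $-j$ and $0$ on $K_j/K_{j-1}$. So $j$ kills the cohomology sheaves of this quotient, and $j^{n+1}$ kills $\mathbb H^n(K_j/K_{j-1})$. The form $\eta$ has a class in $\mathbb H^n(K_j)$, and $(j!)^{n+1}$ times this class comes from $\mathbb H^n(K_0)$. That $R$-module is finitely generated, so its image under $\lambda\circ\Res$ lies in $b^{-1}R$ for some $b$.
\end{proof}

\subsection{The number of rational points for an arbitrary family}

For $\tau\in S(\overline\F_p)$ let $H_\tau$ be the fibre of $H$ at the Teichm\"uller lift. It is the rational crystalline cohomology of $X_\tau$ \cite{BO}. The $q$-th power map $X_\tau\to X_{\tau^q}$ induces a linear isomorphism $\Phi_q:H_{\tau^q}\to H_\tau$. For $\tau\in S(\F_q)$ this is the Frobenius $\Frob_q$ of the Lefschetz formula.

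\paragraph{The Cartier operator.}
Put $\mathcal C(\sum a_ux^u)=\sum a_{qu}x^u$ and $G=(f(t^q,x^q)-f^q)/p$. For $\eta=A/f^k\in\mathcal B_k$ with $k\le q$,
\begin{equation}\label{geom}
\eta=\sum_{j\ge0}p^j\,\frac{Af^{q-k}G^j}{f(t^q,x^q)^{j+1}}.
\end{equation}
Let $l$ run over $\{0,\dots,q-1\}^r$ and write
\[
\mathcal C(Af^{q-k}G^j)=\sum_lt^lA_{j,l}(t^q,x),\qquad\eta_{j,l}=A_{j,l}/f^{j+1}.
\]
The $x$-exponents of $Af^{q-k}G^j$ are interior to $q(j+1)\Delta$, and its degree in $t_i$ is at most $q(j+1)\beta$. Hence $\eta_{j,l}\in\mathcal B_{j+1}$. Since $\mathcal C$ preserves constant terms,
\begin{equation}\label{coeff}
[t^{l+qm}]\langle\eta\rangle=\sum_jp^j\,[t^m]\langle\eta_{j,l}\rangle .
\end{equation}
The same expansion computes Frobenius:
\begin{equation}\label{frob}
q^w\Phi_q^{-1}(\Res\eta)_\tau=\sum_l\tau^l\sum_jp^j\,(\Res\eta_{j,l})_{\tau^q}.
\end{equation}

To prove \eqref{frob}, note that $x\mapsto x^q$ extends to a finite flat lift of Frobenius on $\PP$, of degree $q^n$. Its trace on forms commutes with $d$ and is $\mathcal C$ in top degree. So $\mathcal C$ induces $q^n$ times the inverse of Frobenius on the rigid cohomology of the complements $\PP\setminus X$. After applying $\mathcal C$, the series \eqref{geom} converges uniformly on the strict neighbourhood $|f(\tau^q,x)|\ge|p|^{1/2}$. Rigid cohomology is finite-dimensional \cite{Ber}. By the open mapping theorem the overconvergent \v Cech--de Rham coboundaries are closed, so classes may be taken term by term. Finally, the residue to $H^w_{rig}(X)(-1)$ commutes with Frobenius and agrees with the algebraic residue \cite{BC,Ts}. The twist changes $q^n$ to $q^w$.

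Fix $N$ and a horizontally supported $\lambda$. Let $p\ge\max(2N,2n+3)$ be prime to the integer $b$ of Lemma \ref{denom}. Then $v(p^j/(j!)^{n+1})$ equals $j$ for $j<p$, and is at least $j/2\ge N$ for $j\ge p$. So the terms with $j\ge N$ drop out, and
\begin{equation}\label{finite}
\lambda\big(q^w\Phi_q^{-1}(\Res\eta)_\tau\big)\equiv\sum_l\tau^l\,\lambda(\Res\eta_l)(\tau^q)\pmod{p^N},\qquad
\eta_l=\sum_{j<N}p^j\eta_{j,l}\in\mathcal B_N.
\end{equation}

For a power series $F=\sum F_kt^k$ define the block $F^{[m]}=\sum_lF_{l+qm}t^{l+qm}$. Exclude also the primes in the denominators of the $Q_m$. Apply \eqref{key} to $\eta_l$, and then use \eqref{coeff}. For $\tau\in S(\F_q)$ we have $\tau^{l+m}=\tau^{l+qm}$, and so
\begin{equation}\label{main}
\lambda\big(q^w\Frob_q^{-1}(\Res\eta)_\tau\big)\equiv\sum_mQ_m(\tau)\,\langle\eta\rangle^{[m]}(\tau)\pmod{p^N}.
\end{equation}

\paragraph{Frobenius preserves $M$.}
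Let $\mathcal E$ be the $\Q$-algebra of flat endomorphisms of $H$. By Lemma \ref{hodge}, $e$ is central and $e\mathcal E=\Q e$. Let $Y$ be a smooth projective compactification of $X\times_SX$ over $\Q$. Restriction to fibres, the K\"unneth projection and Poincar\'e duality give a map $\iota:H^{2w}_{dR}(Y)\to\mathcal E$. It is surjective by the global invariant cycle theorem \cite[4.1.1]{De}.

For almost all $p$, the variety $Y$ and the embedding have good reduction. Let $\Phi_Y$ be the crystalline Frobenius of $Y$. Functoriality gives, for all $\tau\in S(\overline\F_p)$,
\[
\iota(\Phi_Yy)_\tau=p^w\,\Phi_p\,\iota(y)_{\tau^p}\,\Phi_p^{-1}.
\]
A flat endomorphism is determined by its value at one point. So there is an automorphism $a\mapsto a'$ of $\mathcal E\otimes\Q_p$, independent of $\tau$, with $a'_\tau=\Phi_pa_{\tau^p}\Phi_p^{-1}$. Both $e$ and $e'$ are primitive central idempotents. Hence $e'=e$ or $e'e=0$.

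Suppose that $e'e=0$. Then $e\,\Phi_p^{-1}\Omega_\tau=\Phi_p^{-1}e'e\,\Omega_\tau=0$ for every $\tau$. Since $\Omega$ vanishes nowhere, there is a horizontally supported $\lambda$ with $\lambda(\Omega)=1$, chosen independently of $p$. Since $0$ is the only interior lattice point of $\Delta$, the polynomial $\mathcal C(f^{p-1})$ for $q=p$ equals $\langle f^{p-1}\rangle$. For almost all $p$, \eqref{finite} with $N=1$ gives
\[
0=\lambda(p^w\Phi_p^{-1}\Omega_\tau)\equiv\langle f^{p-1}\rangle(\tau)\pmod p .
\]
But $\langle f^{p-1}\rangle$ has constant term $1$, so it cannot vanish on the dense set $S(\overline\F_p)$. Hence $e'=e$. Since $\Phi_q$ is a composite of maps $\Phi_p$, the operator $\Frob_q$ commutes with $e$.

\paragraph{The characteristic polynomial.}
Choose generators $\Omega_j=\theta^{\alpha_j}\Omega$, $1\le j\le d$, of $M$. The module $M$ is projective, so there are horizontally supported $\lambda_j$ with $e\xi=\sum_j\lambda_j(\xi)\Omega_j$ for all $\xi\in H$. Put $C=q^w\Frob_q^{-1}$ on $M_\tau$. The identity $\det(1-TAB)=\det(1-TBA)$ shows that $C$ and the matrix $(\lambda_j(C\Omega_i))$ have the same $\det(1-T\,\cdot\,)$. So does $\Frob_q$, because it is adjoint to $C$ for the cup product, which is nondegenerate on $M_\tau$. Applying \eqref{main} to $\lambda_j$ and $\eta=\theta^{\alpha_i}(1/f)$ completes the proof of the main theorem.

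\begin{theorem}\label{general}
Let $X\to S$ be as in Section \ref{setting}, and let $\theta^{\alpha_1}\Omega,\dots,\theta^{\alpha_d}\Omega$ generate $M$.
\begin{enumerate}
\item[(a)] For almost all $p$, all $q=p^s$ and all $\tau\in S(\F_q)$, the subspace $M_\tau$ is stable under $\Frob_q$.
\item[(b)] For every $N\ge1$ there are an integer $b\ge1$ and finitely many $Q_{j,m}\in R[1/b]$ with the following property. For all $p\nmid b$, all $q=p^s$ and all $\tau\in S(\F_q)$, the matrix
\[
U_{ij}=\sum_mQ_{j,m}(\tau)\,\big(\theta^{\alpha_i}\varpi^{[m]}\big)(\tau)
\]
satisfies
\[
\det(1-T\Frob_q\mid M_\tau)\equiv\det(1-TU)\pmod{p^N}.
\]
If the generators form a basis, then $U$ is the matrix of $q^w\Frob_q^{-1}$ modulo $p^N$.
\end{enumerate}
In particular, $\Tr(\Frob_q\mid M_\tau)\equiv\sum_m(\mathcal D_m\varpi^{[m]})(\tau)\pmod{p^N}$, where $\mathcal D_m=\sum_jQ_{j,m}\theta^{\alpha_j}$.
\end{theorem}

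The Lefschetz formula turns this into a point count whenever the rest of the cohomology is known. We record two cases. The second uses the weak and hard Lefschetz theorems.

\begin{corollary}
Let $p\nmid b$ and $\tau\in S(\F_q)$.
\begin{enumerate}
\item[(i)] Suppose that $X_\tau$ is a threefold with $b_1=0$, that $H^2$ is spanned by divisors defined over $\F_q$, and that $M$ has rank $b_3$. Then
\[
\#X_\tau(\F_q)\equiv1+b_2(q+q^2)+q^3-\sum_m(\mathcal D_m\varpi^{[m]})(\tau)\pmod{p^N}.
\]
\item[(ii)] Suppose that $X_\tau$ is ample and that $M$ is the whole vanishing cohomology $V$. Then
\[
\#X_\tau(\F_q)\equiv\sum_{i=0}^w\min\big(b_{2i}(\PP),b_{2i+2}(\PP)\big)\,q^i+(-1)^w\sum_m(\mathcal D_m\varpi^{[m]})(\tau)\pmod{p^N}.
\]
\end{enumerate}
\end{corollary}

\section{The number of rational points for the F-theory fourfold}

\subsection{The duality and the point count}

In type II/F-theory duality \cite{Al}, a hypersurface $f=0$ with a brane divisor $f=f_D=0$ is replaced by the hypersurface $f(x)+yf_D(x)=0$ of the enhanced polyhedron. Let $\nu(W_3)$, $\nu(D)$ and $\nu(W_4)$ count the points of these three varieties in their tori. (The counts in \cite{JLY} are taken in homogeneous coordinates instead.)

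For given $x$, there is one solution $y\ne0$ if $f$ and $f_D$ are both nonzero. There are $q-1$ if both vanish, and none otherwise. Hence
\begin{equation}\label{dual}
\nu(W_4)=(q-1)^4-\#\{f_D=0\}-\nu(W_3)+q\,\nu(D).
\end{equation}

\subsection{Example: the fourfold dual to the mirror quintic}

In torus coordinates, the example of \cite[\S4.3]{JLY} is
\[
a_0+X_1+\dots+X_5+y(b_0+X_5)=0,\qquad X_1\cdots X_5=1 .
\]
Assume that $a_0b_0(b_0-a_0)\ne0$ in $\F_q$, and put $z=-a_0^{-5}$ and $z'=-b_0^{-1}(b_0-a_0)^{-4}$. Rescaling the $X_i$ gives $\nu(W_3)=\nu_5(z)$ and $\nu(D)=\nu_4(z')$. Also $\#\{f_D=0\}=(q-1)^3$. Substituting \eqref{dwork} into \eqref{dual} gives the exact formula
\[
\nu(W_4)=q^4-5q^3+10q^2-10q+6+\Pi_5(z)+q\,\Pi_4(z'),
\]
and \eqref{dwork2} evaluates it to any order. For $q=p\ge5$ and $c_l=(5l)!/l!^5$, formula \eqref{second} yields
\[
\nu(W_4)\equiv6-10p+\sum_{l=0}^{p-2}\Big((1-l)c_l+\frac{(l+p)c_{l+p}}{120}\Big)z^l+p\sum_{l=0}^{p-2}\frac{(4l)!}{l!^4}\,z'^{\,l}\pmod{p^2}.
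\]
So the brane modulus $b_0$ is invisible modulo $q$. It enters at the next order, through the fundamental period of the K3 surface $D$.

\section{Summary and outlook}

The congruence between the point count and the truncated fundamental period is the first of a sequence of congruences, one for each power of $p$. The later ones use more blocks of the same series, combined by operators independent of the prime. They recover the whole horizontal factor of the zeta function, on ordinary and non-ordinary fibres alike.

Two limitations remain. In Theorem \ref{general} the excluded primes depend on $N$. Theorem \ref{explicit} suggests that one finite set should serve for all $N$, but we have not proved this. Also, the operators of Theorem \ref{general} come from the linear system \eqref{key}, and we have a closed form only for the families of Theorem \ref{explicit}. It would be useful to construct them directly from the Picard--Fuchs system.

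\end{document}
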